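\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of uniqueness for 4-manifolds described by sequences of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A way of presenting manifolds is most useful once one knows which presentations give the same manifold. For Heegaard splittings the answer is the Reidemeister--Singer theorem: two splittings of a 3-manifold have a common stabilization. Gay and Kirby \cite{GK} proved its analogue for trisections of 4-manifolds.

Trisections have led to several looser descriptions of a 4-manifold. It can be given by a loop of Morse functions on a surface \cite{Gay}, by a loop in the cut complex \cite{KT} or pants complex \cite{IK}, or by a multisection \cite{IN}. Islambouli and Naylor \cite{IN} related any two multisections of a manifold by stabilizations and by a move called UPW (unsink, push, wrinkle). Islambouli \cite{Isl} then proved the following theorem, in which the genus of the surface $\Sigma$ is allowed to vary.

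\begin{theorem*}
The following sets are in bijection.
\begin{enumerate}
\item Smooth, closed, connected, orientable 4-manifolds up to diffeomorphism.
\item Loops in the cut complex of $\Sigma$, up to type-0 moves, commutation of type-1 moves, UPW moves and diffeomorphisms of $\Sigma$.
\item Loops in the pants complex of $\Sigma$, up to A-moves, commutation of S-moves, UPW moves and diffeomorphisms of $\Sigma$.
\item Generic loops of Morse functions on $\Sigma$, up to replacement of subpaths with at most one torus crossing, commutation of torus crossings, UPW moves and diffeomorphisms of $\Sigma$.
\item Multisections, up to UPW moves, expansions, contractions and diffeomorphisms.
\end{enumerate}
\end{theorem*}

Each object in (2)--(5) determines a cyclic sequence of handlebodies. Those with constant sequence are left out, as they are in \cite{Isl} by the convention against product sectors. This is necessary, since no move connects them to the others.

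Like Islambouli, we deduce the theorem from that of Gay and Kirby. His deduction has two long steps, and we replace both. One step realizes trisection stabilization by UPW moves. It arranges an innermost fold with three cusps, uses the classification of its vanishing cycles, and follows a sequence of pictured handle slides. We prove a more general statement with a single handle slide.

\begin{proposition*}
Up to expansions and contractions, a UPW move on any multisection is a stabilization.
\end{proposition*}

In particular, UPW moves may be replaced by stabilizations throughout the Main Theorem.

The other step joins two Morse functions with the same handlebody by a path without torus crossings. In \cite{Isl} this is a homotopy in six stages, built from a theorem of Luo \cite{Luo}, the realization of pants moves by paths of functions \cite{HLS}, and a theorem of Matveev and Kudryavtseva \cite{Kud}. We use straight lines in the space of functions.

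There is one point on which we supply more than \cite{Isl}. Turning a multisection into a loop requires a standard Heegaard diagram for each sector. The arXiv version of \cite{Isl} accounts for the order of the curves in such a diagram, but not for the choice of diagram. If UPW moves on loops are understood as those induced by UPW moves on multisections, this choice is plainly harmless, and our proof ends with Section~\ref{sec:second}. If UPW moves are allowed only on thin multisections, an argument is needed. Section~\ref{sec:diagram} gives one, so the theorem holds under either reading. That section alone uses the naturality theorem of Juh\'asz, Thurston and Zemke \cite{JTZ}.

\section{Definitions and basic constructions}

\subsection{Sequences of handlebodies and multisections}

Let $\Sigma$ be a closed, connected, orientable surface of genus $g$. A \textbf{handlebody on $\Sigma$} is a handlebody with boundary $\Sigma$, up to diffeomorphism fixing the boundary. Its \textbf{meridians} are the curves which bound disks in it. A \textbf{cut system} is a set of $g$ disjoint curves with connected complement. It determines a handlebody, in which every curve disjoint from the system is a meridian. Two cut systems determine the same handlebody exactly when they are related by isotopies and handle slides. We write $N(\cdot)$ for a regular neighbourhood.

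\begin{definition}
Handlebodies $H,H'$ on $\Sigma$ are \textbf{dual} if $H\cup_\Sigma H'\cong\#^kS^1\times S^2$ for some $k$. We then put $d=d(H,H')=g-k$. By the theorems of Haken and Waldhausen (see \cite{HS}), the pair has a \textbf{standard diagram}. This consists of cut systems $(a_i)$ for $H$ and $(b_i)$ for $H'$ such that $a_i$ meets $b_i$ once for $i\le d$, $a_i=b_i$ for $i>d$, and curves of different indices are disjoint. Replacing $a_i$ by $b_i$, for $i\le d$, is a \textbf{flip}. A handlebody lies \textbf{between} $H$ and $H'$ if it is obtained by performing some of the flips of some standard diagram.
\end{definition}

A \textbf{cyclic sequence} is a cyclically ordered list $L=(H_1,\dots,H_n)$, $n\geq3$, of handlebodies on $\Sigma$ in which neighbours are dual. Neighbours may be equal. Attach the pieces $H_i\times I$ in order around $\Sigma\times D^2$, and fill each boundary component with a copy of $\natural^{k_i}S^1\times B^3$. The result is a closed 4-manifold $X(L)$, divided by the $H_i$ into $n$ \textbf{sectors}, each a 4-dimensional 1-handlebody. Such a decomposition is a \textbf{multisection}, or a \textbf{trisection} if $n=3$. The fillings are unique \cite{LP}, so multisections up to diffeomorphism are the same as cyclic sequences up to diffeomorphism of $\Sigma$.

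An \textbf{expansion} inserts a handlebody lying between two neighbours, and a \textbf{contraction} is its inverse. We write $\approx$ for the equivalence relation they generate. These moves preserve $X(L)$. Indeed, the sector from $H$ to $H'$ is $H\times I$ with cancelling 2-handles along $b_1,\dots,b_d$, and an expansion attaches these handles in two batches.

\begin{definition}
The \textbf{dual handlebody graph} $D(\Sigma)$ has the handlebodies on $\Sigma$ as vertices, with an edge whenever $d(H,H')=1$. If $d(H,H')=2$, the two flips of a standard diagram can be made in either order, and exchanging the resulting paths is a \textbf{commutation}.
\end{definition}

A loop in $D(\Sigma)$ is a cyclic sequence (repeat an entry if the length is two), and its multisection is called \textbf{thin}. Conversely, given a cyclic sequence, choose a standard diagram for each sector, perform the flips one at a time, and delete repetitions. We call the resulting loop a \textbf{thin expansion}.

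\subsection{Morse functions}

Morse functions on $\Sigma$ are taken to have distinct critical values. The regular level curves of such a function $f$ include a cut system, so they are meridians of a unique handlebody $H(f)$.

A generic path $f_t$ is Morse except at finitely many births, deaths and crossings of critical values. A \textbf{torus crossing} is a crossing of two saddles lying in a level component whose neighbourhood is a two-holed torus. We use the following observation of Hatcher and Thurston \cite{HT}; see \cite[Lemma 10]{Gay}.
\begin{quote}
$(*)$\quad The handlebody $H(f_t)$ moves along an edge of $D(\Sigma)$ at each torus crossing, and is otherwise constant.
\end{quote}
A \textbf{replacement} exchanges a subpath having at most one torus crossing for another such path with the same ends. Generic loops are also considered up to deformation through generic loops.

\subsection{The cut and pants graphs}

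The vertices of the \textbf{cut graph} are isotopy classes of cut systems. An edge replaces one curve, either by a disjoint curve (type 0) or by a curve meeting it once (type 1).

The vertices of the \textbf{pants graph} are isotopy classes of pants decompositions. An edge replaces one curve, either by a curve meeting it twice in a four-holed sphere (an A-move) or by a curve meeting it once in a one-holed torus (an S-move). In genus one the pants graph is defined to be the cut graph. The curves of a pants decomposition outside a spanning tree of its dual graph form a cut system, so each vertex of either graph determines a handlebody.

Following \cite{Isl}, a loop up to type-0 moves, or up to A-moves, means a loop in the graph obtained by collapsing these edges and identifying parallel edges. Commutations and UPW moves on the loops in (2)--(4) are defined through their images in $D(\Sigma)$.

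\section{The first bijections}

All three kinds of loop are handled by one remark.

\begin{lemma}\label{lem:chain}
Two cut systems of the same handlebody are joined by a finite chain of cut systems in which consecutive systems are disjoint.
\end{lemma}

\begin{proof}
After a handle slide, the new system can be pushed off the old one. An isotopy can be divided into steps so small that the two ends of each step are disjoint from a common parallel copy.
\end{proof}

\begin{proposition}\label{prop:fibres}
Two Morse functions with the same handlebody are joined by a generic path with no torus crossing. Two pants decompositions with the same handlebody are joined by A-moves.
\end{proposition}

The second statement is due to Luo \cite{Luo}.

\begin{proof}
Call a function \emph{adapted} to a cooriented cut system $C$ if it is constant on each curve of $C$ and has positive normal derivative there. This condition is convex. Join two Morse functions adapted to $C$ by a straight line, and perturb it slightly, rel ends, to a generic path $f_t$. In a fixed thin collar of each curve of $C$, every $f_t$ still has positive normal derivative and has regular level circles parallel to the core. Thus $H(f_t)$ is constant, and by $(*)$ there is no torus crossing.

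Every Morse function is adapted to some cut system of its handlebody. Moreover, two disjoint cut systems, with any coorientations, have a common adapted Morse function: prescribe it near the curves and extend generically. The first statement now follows from Lemma~\ref{lem:chain}.

The pants decompositions containing $C$ are those of a $2g$-holed sphere, and these are connected by A-moves \cite{HT,HLS}. Two disjoint cut systems lie, up to isotopy, in a common pants decomposition. So Lemma~\ref{lem:chain} gives the second statement too.
\end{proof}

\begin{theorem}\label{thm:first}
Passing to handlebodies identifies each of the following with the set of loops in $D(\Sigma)$: loops in the cut graph up to type-0 moves, loops in the pants graph up to A-moves, and generic loops of Morse functions up to replacement.
\end{theorem}

\begin{proof}
Type-0 moves preserve the handlebody and include all handle slides. Type-1 edges are exactly the standard diagrams with $d=1$. Hence the collapsed cut graph is $D(\Sigma)$.

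Let $g\geq2$. The curve changed by an A-move is not a loop in the dual graph, so some cut system avoids it and the handlebody is preserved. The curve changed by an S-move is a loop in the dual graph, so the move restricts to a type-1 edge. Conversely, a type-1 edge replacing $a$ by $b$ extends to an S-move: add $\partial N(a\cup b)$ and complete both systems in the same way. By Proposition~\ref{prop:fibres}, the collapsed pants graph is $D(\Sigma)$.

By $(*)$, a generic loop of functions gives a loop in $D(\Sigma)$, which is unchanged by replacements. Some edge is realized by a torus crossing, since there are Morse functions with different handlebodies. Diffeomorphisms of $\Sigma$ act transitively on oriented edges, so every edge is realized. Joining these crossings by Proposition~\ref{prop:fibres} realizes every loop.

For injectivity we use the detours of \cite{Isl}. Suppose two loops of functions have the same image. Over its $i$th vertex choose a Morse function $f_i$ on the first loop and $f_i'$ on the second. Insert into the first loop a detour from $f_i$ to $f_i'$ and back, with no torus crossing. Then replace the stretch from each $f_i'$ to $f_{i+1}'$ by the corresponding stretch of the second loop.
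\end{proof}

\section{Switches and the UPW move}

\subsection{Switches}

Let $u,v$ be curves meeting once on a surface $\Sigma'$, and let $\Sigma$ be the result of surgery on $u$. Then $\Sigma'=\Sigma\#T^2$, with torus summand $N(u\cup v)$. Given a handlebody $H$ on $\Sigma$, choose a cut system missing the disk where the sum is taken, and add $u$ or $v$ to it. This defines handlebodies $H^u$ and $H^v$ on $\Sigma'$. Each is a boundary sum of $H$ with a solid torus, so neither depends on the cut system. Also $H^u$ is just $H$ with a 1-handle attached, so it does not depend on $v$. We call a change of superscript between $u$ and $v$ a \textbf{switch}.

\begin{lemma}\label{lem:switch}
A switch can be moved along a sequence: if $H$ is dual to $G$ and to $K$, then
\[(\dots,G^u,H^v,K^v,\dots)\approx(\dots,G^u,H^u,K^v,\dots).\]
If $d(H,K)=1$, the paths $(H^u,H^v,K^v)$ and $(H^u,K^u,K^v)$ differ by a commutation.
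\end{lemma}

\begin{proof}
Adding the pair $(u,v)$ to a standard diagram for $(H,K)$ gives one for $(H^u,K^v)$. This proves the second claim, and shows that $H^v$ lies between $H^u$ and $K^v$. Likewise $H^u$ lies between $G^u$ and $H^v$. So both sequences expand to $(\dots,G^u,H^u,H^v,K^v,\dots)$.
\end{proof}

\subsection{The UPW move on handlebodies}

The UPW move is defined in \cite{IN,Isl} using a Morse 2-function $X\to D^2$. The handlebodies $H_i$ lie over rays from the centre, and the cusps in a sector correspond to the flips of a standard diagram. One unsinks a cusp to obtain a Lefschetz point, pushes that point to the centre, and wrinkles it into a triangle of folds. The three new cusps are placed in the next three sectors. We translate this definition into a formula, after which no singularity theory is needed. Related computations appear in \cite{CO,Hay,Isl}.

Number $L=(H_1,\dots,H_n)$ so that the cusp corresponds to a flip $a\to b$ in a standard diagram for $(H_n,H_1)$. Let $t_c$ denote the right-handed Dehn twist about $c$, and put
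\[\ell=t_a(b),\qquad \tau=t_\ell=t_at_bt_a^{-1}.\]
The curve $\ell$ lies in $N(a\cup b)$ and meets $a$ once. The twist $\tau$ takes $a$ to $b$ and fixes the curves of the diagram outside $N(a\cup b)$.

Choose a short arc in $N(a\cup b)$ which crosses $\ell$ once and misses $a\cup b$. Form $\Sigma'$ by attaching a tube at its ends. Let $y$ be the belt circle of the tube, let $z$ be the arc closed up over the tube, and put $x=\tau(z)$, twisting now on $\Sigma'$. Both $x$ and $z$ meet $y$ once. Regarding $\Sigma$ as $\Sigma'$ surgered along $y$, we obtain handlebodies $H^x,H^y,H^z$ for every $H$ on $\Sigma$. Since $\ell$ misses $y$,
\begin{equation}\label{eq:twist}
\tau(H^z)=(\tau H)^x.
\end{equation}
Since $\tau$ is supported in $N(z\cup\ell)=N(z\cup x)$, the change from $H^z$ to $\tau(H^z)$ is itself a switch, for the pair $(z,x)$.

\begin{lemma}\label{lem:formula}
The UPW move replaces $L$ by
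\[U(L)=\bigl(H_1^x,\ H_2^y,\ H_3^z,\ \tau(H_4^z),\ \dots,\ \tau(H_n^z)\bigr).\]
\end{lemma}

\begin{proof}
We read off Lekili's local models \cite[\S\S2--3]{Lek}. At a cusp with vanishing cycles $u,v$, the torus $N(u\cup v)$ in the inner fibre becomes a disk in the outer fibre, and the rest is a product. So swinging a path across the cusp switches the handlebody over it from $u$ to $v$. Unsinking our cusp produces a Lefschetz point with vanishing cycle $\ell$ and monodromy $\tau$, and pushing changes neither.

In suitable complex coordinates the wrinkle is $(p,q)\mapsto p^2+2\bar p+q^2$. Its central fibre is the double cover of the $p$-plane branched at $0$ and the cube roots of $-8$. As the value moves from $0$ to $-1$, the branch points $0$ and $-2$ collide along the real axis. By symmetry, the three sides of the triangle have as vanishing cycles the lifts of the three radial segments. Name them $x,y,z$ in order, with side $x$ facing the track of the push.

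Surgery on $y$ leaves the annulus $N(\ell)$, whose core is the lift of the segment joining the outer ends of the other two radial segments. This lift misses $y$ and meets $z$ once, so $y$ and $z$ sit as in our construction. A half twist about the same segment shows that $x=\tau^{\pm1}(z)$. Swinging a path across all three cusps then changes its handlebody by
\[H^y\to H^z\to\tau^{\pm1}(H^z)=(\tau^{\pm1}H)^x\to(\tau^{\pm1}H)^y.\]
The monodromy is $\tau$, so the sign is positive.

Finally, run a path from the centre through side $y$ to each old ray, avoiding the track of the push. The handlebodies over these paths are the $H_j^y$. To distribute the cusps, swing the first path back across one cusp, the third forward across one, and all later ones forward across two.
\end{proof}

From now on a UPW move means $L\mapsto U(L)$. Using other Morse 2-functions to define UPW moves or expansions could only add moves that preserve the manifold, which would not affect the Main Theorem.

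\section{Stabilization and the second bijections}\label{sec:second}

\begin{definition}
A \textbf{stabilization} of a cyclic sequence on $\Sigma$ is the sequence on $\Sigma\#T^2$ obtained by giving the superscript $u$ to a nonempty proper cyclic interval of entries and $v$ to the rest. A stabilization of a loop is defined in the same way, except that the two switches are made at vertices, each adding an edge between some $H^u$ and $H^v$.
\end{definition}

Stabilization is connected sum with a genus one multisection of $S^4$, so it preserves $X(L)$. By Lemma~\ref{lem:switch}, all stabilizations of a sequence agree up to $\approx$ and diffeomorphism. Likewise, all stabilizations of a loop agree up to commutation and diffeomorphism.

\begin{proposition}\label{prop:main}
The sequence $U(L)$ is related to a stabilization of $L$ by expansions and contractions. If $n\geq4$, the value of $d$ in the last sector of $U(L)$ is $d(H_n,H_1)-1$.
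\end{proposition}

\begin{proof}
Put $G=\tau^{-1}H_1$. A cut system for $G$ is obtained from that of $H_1$ by replacing $b$ with $a$. Hence $G$ is dual to $H_n$, with $d(H_n,G)=d(H_n,H_1)-1$. By \eqref{eq:twist} we have $H_1^x=\tau(G^z)$, which gives the second statement.

Use Lemma~\ref{lem:switch} to move the $(z,x)$ switch to the end of the list $H_3,\dots,H_n,G$, and then to move the $(y,z)$ switch to the end of $H_2,\dots,H_n$. This gives
\[U(L)\approx(H_1^x,H_2^y,H_3^z,\dots,H_n^z)\approx(H_1^x,H_2^y,\dots,H_{n-1}^y,H_n^z).\]

The disjoint curves $z$ and $a$ each cross $\ell$ once. Slide $z$ over $a$ along an arc of $\ell$, and call the result $w$. The slide removes both crossings, so $w$ misses $\ell$. It also misses $a$, meets $y$ once, and stays in the union of $N(a\cup b)$ and the tube.

Each of $H_n$ and $G$ has a cut system consisting of $a$ and curves outside $N(a\cup b)$. These systems miss $y\cup z\cup w$, and adding $z$ or $w$ to them gives systems that differ by our handle slide. So $H_n^z=H_n^w$ and $G^z=G^w$. Since $\tau$ fixes $y$ and $w$, we get $H_1^x=\tau(G^w)=H_1^w$. Therefore
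\[U(L)\approx(H_1^w,H_2^y,\dots,H_{n-1}^y,H_n^w),\]
which is a stabilization of $L$.
\end{proof}

Gay and Kirby \cite[Theorems 4 and 11]{GK} proved that every smooth, closed, connected, orientable 4-manifold has a trisection which is \emph{balanced}, meaning that $d$ is the same in all three sectors. They also proved that two balanced trisections of one manifold become diffeomorphic after repeated connected sum with the standard genus three trisection of $S^4$. Each such sum consists of three stabilizations in our sense.

\begin{theorem}\label{thm:multi}
Two nonconstant cyclic sequences give diffeomorphic 4-manifolds if and only if they are equivalent under expansions, diffeomorphisms and UPW moves. The same holds with stabilizations in place of UPW moves.
\end{theorem}

\begin{proof}
All the moves and their inverses preserve nonconstancy, and every nonconstant sequence admits a UPW move. So by Proposition~\ref{prop:main} the two equivalence relations coincide. They preserve the manifold.

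For the converse we first remove sectors, as in \cite{IN}. If $n\geq4$, apply UPW moves in the last sector until $d=0$ there. Its two handlebodies are then equal, and one can be contracted away. Repeating this gives a trisection. A stabilization raises $d$ by one in any two chosen sectors, so we can make the trisection balanced. Now apply the theorem of Gay and Kirby.
\end{proof}

We turn to loops. Two loops differ by a \textbf{UPW move} if they are thin expansions of $L$ and $U(L)$ for some cyclic sequence $L$. Call the move \textbf{thin} if $L$ is itself a loop and $U(L)$ is expanded by giving each of its three switches an edge of its own. In that case the switches in the proof of Proposition~\ref{prop:main} are moved by commutations, and we arrive at the loop
\[(H_1^w,H_1^y,H_2^y,\dots,H_n^y,H_n^w).\]
Thus, \emph{up to commutations, a thin UPW move is a stabilization of the loop}.

\begin{lemma}\label{lem:thin}
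Any two thin expansions of a nonconstant cyclic sequence $L$ are equivalent under commutations, diffeomorphisms and UPW moves.
\end{lemma}

\begin{proof}
Both differ by a UPW move from any thin expansion of $U(L)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A stabilized trisection is nonconstant, so every 4-manifold is $X(L)$ for some nonconstant $L$. Theorem~\ref{thm:multi} then identifies (1) with (5).

By Theorem~\ref{thm:first}, each of (2), (3) and (4) is the set of nonconstant loops in the graphs $D(\Sigma)$, up to commutations, diffeomorphisms and UPW moves. These moves preserve $X(L)$, and thin expansion shows that every manifold occurs.

It remains to prove injectivity. By Lemma~\ref{lem:thin}, thin expansion assigns a well defined class of loops to each nonconstant cyclic sequence. An expansion does not change this class, because the two sequences have a common thin expansion. Nor does a stabilization, because the stabilized sequence has a thin expansion which is a stabilization of one for the original sequence. By Theorem~\ref{thm:multi}, the class depends only on the manifold. Every loop is its own thin expansion, so we are done.
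\end{proof}

\section{Changing the standard diagram}\label{sec:diagram}

In the last proof, UPW moves that are not thin entered only through Lemma~\ref{lem:thin}. The next proposition therefore shows that thin UPW moves suffice in the Main Theorem.

\begin{proposition}\label{prop:diagram}
Any two thin expansions of a cyclic sequence are related by commutations after enough stabilizations.
\end{proposition}

For a sector bounded by $S^3$, changes of standard diagram come from the Goeritz group, so this question is close to Powell's conjecture. For that conjecture see \cite{Sch,Igu}, which we do not use.

For a Heegaard splitting $S=(\Sigma;H,H')$, let $\Pi(S)$ be the set of paths from $H$ to $H'$ in $D(\Sigma)$, up to commutation. A \textbf{cancelling torus} is a subsurface $T=N(u\cup v)$, where $u$ and $v$ are meridians of $H$ and $H'$ meeting once. Write $S/T$ for the destabilized splitting. For $P=(K_0,\dots,K_m)\in\Pi(S/T)$, put
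\begin{equation}\label{eq:sum}
P\#T=(K_0^u,\dots,K_m^u,K_m^v)=(K_0^u,K_0^v,\dots,K_m^v)\in\Pi(S).
\end{equation}
The two expressions agree by Lemma~\ref{lem:switch}, which also shows that these maps commute for disjoint tori. The path given by a standard diagram is a constant path with $d$ tori added in this way.

\begin{lemma}\label{lem:exchange}
If $T$ and $T'$ are disjoint cancelling tori in $S$, the maps $\#T$ and $\#T'$ have the same image in $\Pi(S)$.
\end{lemma}

\begin{proof}
The splitting $S/T$ is obtained by cutting $H$ along a disk bounded by $u$ and attaching a 2-handle to $H'$ along $u$. So the first expression in \eqref{eq:sum} shows that the image depends only on $u$. Symmetrically, it depends only on $v$. Let $T'=N(u'\cup v')$, and let $v''$ be a band sum of $v$ and $v'$ along an arc missing $u\cup u'$. This meridian of $H'$ meets each of $u$ and $u'$ once. Hence $(u,v)$, $(u,v'')$, $(u',v'')$ and $(u',v')$ all give the same image.
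\end{proof}

We now state the naturality theorem. Consider Heegaard diagrams of a closed oriented 3-manifold $M$, with a marked disk $\Delta$ which all curves, isotopies, slides and stabilizations avoid. Diffeomorphisms preserve $\Delta$ and the orientation. A \emph{simple handleswap} is a certain loop of three moves in a genus two summand made of cancelling tori $N(u_1\cup v_1)$ and $N(u_2\cup v_2)$. It slides $u_1$ over $u_2$, slides $v_2$ over $v_1$, and returns to the first diagram by a diffeomorphism $h$ supported in the summand, which fixes $u_2$ and $v_1$.

\begin{theorem}[{\cite[Definition 2.32 and Theorem 2.38]{JTZ}}]\label{thm:JTZ}
Suppose $F$ assigns a set to each isotopy class of marked diagram of $M$. Suppose it assigns a bijection to each slide equivalence of either cut system, each diffeomorphism, and each stabilization, with the inverse assigned to the destabilization. Assume that:
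\begin{enumerate}
\item[(i)] $F$ is functorial for slide equivalences and for diffeomorphisms, and diffeomorphisms isotopic to the identity on $\Sigma\setminus\operatorname{int}\Delta$ act trivially;
\item[(ii)] slide equivalences of the two cut systems commute with each other and with stabilizations, disjoint stabilizations commute, and all of these commute with diffeomorphisms;
\item[(iii)] each simple handleswap acts trivially.
\end{enumerate}
Consider a sequence of moves between diagrams embedded in $M$, whose diffeomorphisms come from isotopies of $M$ fixing $\Delta$. Then the composite bijection depends only on the first and last diagrams.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
Parametrize $\Delta$ and fix in it disjoint positions for new cancelling tori $T_1,T_2,\dots$. Define
\[F(S)=\varinjlim_r\ \Pi(S\#T_1\#\cdots\#T_r).\]
We claim that any two standard diagrams for a splitting $S$ of $M=\#^kS^1\times S^2$ give the same element of $F(S)$. This suffices. Indeed, we may change one sector at a time, and adding a torus to the path in that sector is achieved by stabilizing the loop, with the second switch placed outside the sector.

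We check the hypotheses of Theorem~\ref{thm:JTZ}. Slides act as the identity, since $F$ depends only on the handlebodies. A stabilization acts by $\#T$. This map is injective on $F$, because at each level it is a diffeomorphic copy of the next map in the direct system. It is surjective by Lemma~\ref{lem:exchange}, applied to $T$ and $T_{r+1}$.

A diffeomorphism acts once it has been isotoped to respect the parametrization of $\Delta$. The only ambiguity is a power of the twist $t$ about $\partial\Delta$, and we show that $t$ acts trivially. Given $P$ at level $r$, add $r$ further tori outside $\Delta$. By $r$ applications of Lemma~\ref{lem:exchange}, the result has the form $Q\#T_1\#\cdots\#T_r$. The curve $\partial\Delta$ bounds a disk in every vertex of this path, so $t$ fixes the path. By the injectivity just proved, $t$ fixes $P$ in $F(S)$. Conditions (i) and (ii) now follow from the definitions.

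For (iii), surjectivity lets us represent any element by a path obtained by adding the two tori of the handleswap. Each vertex of this path has a cut system consisting of curves outside the summand and one of the pairs $\{u_1,u_2\}$, $\{v_1,u_2\}$, $\{v_1,v_2\}$. The diffeomorphism $h$ preserves each pair up to a slide, so it fixes the path.

Now take two standard diagrams for $S$, and choose $\Delta$ missing both. Removing their cancelling tori gives genus $k$ splittings $S_0$ and $S_1$ of $M$. The two elements to be compared are the images of the constant paths in $F(S_0)$ and $F(S_1)$. The genus $k$ splitting of $M$ is unique up to isotopy, even with its sides ordered \cite[\S4]{HS}. So an isotopy carries $S_0$ to $S_1$, and we may assume that it returns $\Delta$ to itself.

During this isotopy $\Delta$ traces a loop of frames in $M$. We can cancel this loop by dragging and rotating $\Delta$ in the Heegaard surface, since the fundamental group of the surface maps onto $\pi_1M$ and $\pi_1SO(2)$ maps onto $\pi_1SO(3)$. The isotopy can then be taken to fix $\Delta$. The resulting diffeomorphism $S_0\to S_1$ takes the constant path to the constant path. By Theorem~\ref{thm:JTZ}, the routes $S_0\to S$ and $S_0\to S_1\to S$ induce the same map on $F$, which proves the claim.
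\end{proof}

\begin{thebibliography}{99}

\bibitem{CO} N. Castro and B. Ozbagci, \emph{Trisections of 4-manifolds via Lefschetz fibrations}, Math. Res. Lett. 26 (2019).

\bibitem{Gay} D. Gay, \emph{Functions on surfaces and constructions of manifolds in dimensions three, four and five}, Proc. Sympos. Pure Math. 102 (2019).

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016).

\bibitem{HLS} A. Hatcher, P. Lochak and L. Schneps, \emph{On the Teichm\"uller tower of mapping class groups}, J. Reine Angew. Math. 521 (2000).

\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980).

\bibitem{Hay} K. Hayano, \emph{On diagrams of simplified trisections and mapping class groups}, Osaka J. Math. 57 (2020).

\bibitem{HS} S. Hensel and J. Schultens, \emph{The strong Haken theorem via sphere complexes}, Algebr. Geom. Topol. 24 (2024); arXiv:2102.09831.

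\bibitem{Igu} D. Iguchi, \emph{A proof of Powell's conjecture on the Goeritz group of $S^3$}, arXiv:2605.21905.

\bibitem{Isl} G. Islambouli, \emph{Uniqueness of 4-manifolds described as sequences of 3-d handlebodies}, Michigan Math. J. 74 (2024), 1019--1051; arXiv:2111.08924.

\bibitem{IK} G. Islambouli and M. Klug, \emph{Representing smooth 4-manifolds as loops in the pants complex}, Math. Res. Lett. 28 (2021).

\bibitem{IN} G. Islambouli and P. Naylor, \emph{Multisections of 4-manifolds}, Trans. Amer. Math. Soc. 377 (2024); arXiv:2010.03057.

\bibitem{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. 273 (2021); arXiv:1210.4996.

\bibitem{KT} R. Kirby and A. Thompson, \emph{A new invariant of 4-manifolds}, Proc. Natl. Acad. Sci. USA 115 (2018).

\bibitem{Kud} E. Kudryavtseva, \emph{Realization of smooth functions on surfaces as height functions}, Sb. Math. 190 (1999).

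\bibitem{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).

\bibitem{Lek} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009).

\bibitem{Luo} F. Luo, \emph{On Heegaard diagrams}, Math. Res. Lett. 4 (1997).

\bibitem{Sch} M. Scharlemann, \emph{Powell's conjecture on the Goeritz group of $S^3$ is stably true}, arXiv preprint (2022).

\end{thebibliography}

\end{document}
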